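\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Frobenius Traces of Opposite Sign]{A Short Proof of the Conditional Bound for Frobenius Traces of Opposite Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_1,E_2$ be semistable, non-CM elliptic curves over $\QQ$ that are not isogenous over $\overline{\QQ}$, and let $N$ be the product of their conductors. Chen, Park, and Swaminathan proved under the Generalized Riemann Hypothesis (GRH) that the Frobenius traces of the two curves have opposite signs at some prime $p\nmid N$ below $((32+o(1))\log N)^2$. We give a short proof of the sharper bound
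\[ p<(23\log N+960)^2. \]
The proof takes the second difference of a single identity, and it needs neither contour integration nor machine computation. The same argument recovers, with smaller constants, their bound on the least prime whose Sato-Tate angle lies in a given interval.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix an elliptic curve $E/\QQ$ of conductor $N_E$. At each prime $p\nmid N_E$, Hasse's theorem allows us to write the trace of Frobenius as
\[ a_E(p)=p+1-\#E(\mathbb F_p)=2\sqrt p\cos\theta_p,\qquad \theta_p\in[0,\pi]. \]
If $E$ has no complex multiplication (CM), then the angles $\theta_p$ follow the Sato-Tate law $\frac2\pi\sin^2\theta\,d\theta$ (see~\cite{BGHT}). This law does not say how soon a prescribed behavior first occurs. Chen, Park, and Swaminathan~\cite{CPS} gave explicit answers, conditional on GRH, to two questions of that kind. Our main purpose is to give a simpler proof of their theorem on traces of opposite sign. Their second theorem follows from the same estimate.

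\subsection{Traces of Opposite Sign}
Consider two nonisogenous elliptic curves whose conductors have product $N$. Assuming GRH for Artin $L$-functions, Serre~\cite{Serre} gave a method for finding a small prime at which their traces differ. Bucur and Kedlaya~\cite{BK} asked that the traces have opposite signs. For non-CM curves that remain nonisogenous over $\overline\QQ$, they found such a prime of size $O((\log N)^2(\log\log 2N)^2)$, assuming the expected analytic properties and GRH for all convolutions of symmetric powers. This was improved as follows.

\begin{theorem*}[Chen, Park, and Swaminathan, \cite{CPS}]
Suppose that $E_1,E_2$ are semistable, non-CM elliptic curves over $\QQ$ that are not isogenous over $\overline\QQ$, and put $N=N_{E_1}N_{E_2}$. If $L(s,\Sym^iE_1\otimes\Sym^jE_2)$ satisfies GRH for $0\le i,j\le2$, then $a_{E_1}(p)a_{E_2}(p)<0$ for some prime $p\nmid N$ with
\begin{equation}\label{eq:cps}
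p\le\big(32\log N+315\sqrt[3]{\log N}+533\log\log N\big)^2.
\end{equation}
\end{theorem*}

Following Bach and Sorenson~\cite{BS}, their proof integrates nine logarithmic derivatives against $x^s/(s+a)^2$. It estimates the residues at the trivial zeros, at the nontrivial zeros, and at $s=-a$, optimizes $a$ in terms of $N$, and ends with a computer calculation. Bucur, Fit\'e, and Kedlaya~\cite{BFK} extended the bound $O((\log N)^2)$ to abelian varieties by the same residue analysis, with $a=1/4$ and an unspecified constant. We prove the following.

\begin{theorem}\label{thm:main}
Let $E_1$, $E_2$, and $N$ be as above, and suppose that $L(s,\Sym^iE_1\otimes\Sym^jE_2)$ satisfies GRH for $(i,j)\in\{(0,0),(2,0),(0,2),(2,2),(1,1)\}$. Then for every
\[ x\ge(23\log N+960)^2 \]
there is a prime $p\nmid N$ with $x/16<p<x$ and $a_{E_1}(p)a_{E_2}(p)<0$.
\end{theorem}

\begin{remark}
Since $N\ge121$, we have $\log N>4$, and $315+533\log4>960$. Hence Theorem~\ref{thm:main} implies \eqref{eq:cps} for every pair of curves.
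\end{remark}

Two changes shorten the proof. First, we detect a negative product $t\in[-4,4]$ of normalized traces by the inequality $t^2-4t>0$. This involves five $L$-functions rather than nine, and it halves the total weight of the conductors. Second, we use that saving to work with one fixed triangular weight. The weight arises as the second difference of an exact formula whose sum over zeros has nonnegative terms. The second difference of that sum is at most twice its value at $\log4$, and there the same formula involves only the primes $2$ and $3$. No parameter remains to be optimized.

The ingredients have precedents, and our contribution is to combine them. Comparing first and second moments is a standard way to find sign changes; see~\cite{GKP,KS} for products of Hecke eigenvalues. The exact formula (Lemma~\ref{lem:exact}) is a case of the Guinand-Weil formula. Its form and its proof by Laplace transforms follow Suzuki~\cite[Theorem 1.1]{Suz1}, \cite{Suz2}. Translated triangular weights are used for the least character nonresidue by Carneiro, Milinovich, Quesada-Herrera, and Ramos~\cite{CMQR}, who build on Lamzouri, Li, and Soundararajan~\cite[Section 6]{LLS}. The overall plan of summing a sign-detecting polynomial over primes is that of~\cite{CPS}.

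\subsection{Angles in a Prescribed Interval}
For a single curve $E$ and an interval $I$ of Sato-Tate measure $\mu$, the second theorem of~\cite{CPS} conditionally provides a prime with $\theta_p\in I$ and
\begin{equation}\label{eq:cps2}
p<\mu^{-4}\big(C\Theta+287\sqrt[3]\Theta+277\mu\big)^2,
\end{equation}
where $C=32/3+32/\pi>20$ and $\Theta=\log\big(N_E(\lceil8/\mu\rceil+21)/8\big)$. A change of polynomial in our argument gives the following.

\begin{theorem}\label{thm:interval}
Let $E/\QQ$ be semistable and non-CM, and let $I\subseteq[0,\pi]$ be an interval of Sato-Tate measure $\mu>0$. Suppose that $L(s,\Sym^kE)$ satisfies GRH for $0\le k\le8/\mu$. Then for every
\[ x\ge\mu^{-4}\big(18\log(N_E/\mu)+400\big)^2 \]
there is a prime $p\nmid N_E$ with $x/16<p<x$ and $\theta_p\in I$.
\end{theorem}

This implies \eqref{eq:cps2}, because $\Theta\ge\max\{\log(N_E/\mu),3\}$ and $287\sqrt[3]3>400$.

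Section~\ref{sec:L} records the standard facts about $L$-functions that we use. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:interval} treats Theorem~\ref{thm:interval}.

\section{The $L$-Functions and Their Properties}\label{sec:L}

Let $\Lambda(n)$ be the von Mangoldt function, and put $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. We call an $L$-function $L(s)$ \emph{admissible} of degree $d\ge1$ if it has the following two properties.
\begin{enumerate}
\item For $\Re s>1$ we have $-\frac{L'}{L}(s)=\sum_n\Lambda(n)a_L(n)n^{-s}$, with $a_L(n)\in[-d,d]$.
\item There are $q\ge1$, $r\in\{0,1\}$, and $\kappa_1,\dots,\kappa_d\ge0$ such that
\[ \xi(s)=(s-1)^rq^{s/2}L(s)\prod_{j=1}^d\Gamma_\RR(s+\kappa_j) \]
extends to an entire function of order at most $1$, with $\xi(1-s)=\pm\xi(s)$.
\end{enumerate}
GRH for $L$ asserts that all zeros of $\xi$ have real part $1/2$. We set
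\[ Q=q\prod_{j=1}^d\frac{2\kappa_j+1}{4\pi}, \]
and write $d_L,r_L,Q_L$ when $L$ varies. Since $s\Gamma_\RR(s)=2\pi\Gamma_\RR(s+2)$, the function $\zeta(s)$ is admissible with $d=q=r=1$ and $\kappa_1=2$.

\subsection{Symmetric Powers}\label{sec:sym}
Let $E$ be semistable and non-CM, and let $k\ge1$. Then $L(s,\Sym^kE)$ is the $L$-function of a self-dual cuspidal automorphic representation of $\mathrm{GL}_{k+1}$ over $\QQ$. For $k=1$ this is due to Wiles and Taylor~\cite{Wiles,TW}, and for $k=2$ to Gelbart and Jacquet~\cite{GJ}. The general case, needed only for Theorem~\ref{thm:interval}, was a hypothesis in~\cite{CPS} and is now a theorem of Newton and Thorne~\cite{NT}.

With the local factors computed in~\cite[Section 3]{CM}, it follows that $L=L(s,\Sym^kE)$ is admissible, with
\[ d=k+1,\qquad q=N_E^k,\qquad r=0,\qquad 0\le\kappa_j\le k/2+1. \]
For $p\nmid N_E$ we have $a_L(p)=U_k(\cos\theta_p)$, where $U_k(\cos\theta)=\sum_{j=0}^ke^{i(k-2j)\theta}$. As usual, $L(s,\Sym^0E)=\zeta(s)$.

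\subsection{Rankin-Selberg Convolutions}\label{sec:RS}
Let $E_1,E_2$ be as in Theorem~\ref{thm:main}, and let $k\in\{1,2\}$. The representations attached to $\Sym^kE_1$ and $\Sym^kE_2$ are distinct. Otherwise Ramakrishnan's theorem~\cite[Theorem 4.1.2]{Ram} would make the two newforms twists of each other by a character of order at most $2$, and Faltings's isogeny theorem would make the curves isogenous over $\overline\QQ$.

Rankin-Selberg theory (see~\cite[Sections 5.11--5.12]{IK} or~\cite[Section 1]{Bru}) therefore gives property (2) for $L(s,\Sym^kE_1\otimes\Sym^kE_2)$, with $d=(k+1)^2$ and $r=0$. All local components are tempered and self-dual, so property (1) holds, including at the bad primes. The conductor is at most $(N_{E_1}^kN_{E_2}^k)^{k+1}$ by~\cite{BH}. Writing $t_i=a_{E_i}(p)/\sqrt p$, we obtain the following table, whose last column lists coefficients to be used below.
\[
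\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|r}
L&d&q\le&\kappa_j&a_L(p),\ p\nmid N&c_L\\ \hline
\zeta&1&1&2&1&1\\
\Sym^2E_1&3&N_{E_1}^2&1,1,2&t_1^2-1&1\\
\Sym^2E_2&3&N_{E_2}^2&1,1,2&t_2^2-1&1\\
\Sym^2E_1\otimes\Sym^2E_2&9&N^6&0,0,1,1,1,2,2,2,3&(t_1^2-1)(t_2^2-1)&1\\
E_1\otimes E_2&4&N^2&0,1,1,2&t_1t_2&-4
\end{array}
\]
About the $\kappa_j$ we use only that $0\le\kappa_j\le3$, which gives $Q\le q$ in every row.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In the first two subsections, $L$ is any admissible $L$-function satisfying GRH. We write $y_+=\max\{y,0\}$.

\subsection{An Exact Formula}
Let $\gamma$ run over the ordinates of the zeros of $\xi$, and let $\lambda$ run over the numbers $\frac12+\kappa_j+2m$ with $1\le j\le d$ and $m=0,1,2,\dots$, both with multiplicity. For $u\ge0$, define
\begin{gather*}
S(u)=\sum_n\frac{\Lambda(n)a_L(n)}{\sqrt n}(u-\log n)_+,\\
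Z(u)=\sum_\gamma\frac{1-\cos\gamma u}{\gamma^2},\qquad
G(u)=\sum_\lambda\frac{1-e^{-\lambda u}}{\lambda^2},
\end{gather*}
where a term with $\gamma=0$ means $u^2/2$. Since $\xi$ has order at most $1$, the sum $\sum_{\gamma\ne0}\gamma^{-2}$ converges. All three functions are thus continuous. Moreover, $G$ is increasing, and
\begin{equation}\label{eq:G}
0\le G(u)\le d\sum_{m\ge0}\big(2m+\tfrac12\big)^{-2}\le d\Big(4+\frac{\pi^2}{24}\Big)<4.5\,d.
\end{equation}

\begin{lemma}\label{lem:exact}
There is a real number $\beta\le\frac12\log Q$ such that, for all $u\ge0$,
\begin{equation}\label{eq:exact}
S(u)+Z(u)=r\big(4e^{u/2}-4-2u\big)+\beta u+G(u).
\end{equation}
\end{lemma}

\begin{proof}
The function $\xi(\frac12+z)$ is even or odd. By Hadamard's theorem and GRH, it is a monomial in $z$ times $\prod_{\gamma>0}(1+z^2/\gamma^2)$. Its logarithmic derivative is therefore $\sum_\gamma z/(z^2+\gamma^2)$. We compare this with the definition of $\xi$, using the partial fraction expansion
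\[ \frac{\Gamma_\RR'}{\Gamma_\RR}(s+z)-\frac{\Gamma_\RR'}{\Gamma_\RR}(s)=\sum_{m\ge0}\Big(\frac1{s+2m}-\frac1{s+2m+z}\Big) \]
at $s=\frac12+\kappa_j$. For real $z>\frac12$, the result is
\begin{equation}\label{eq:hadamard}
\sum_n\frac{\Lambda(n)a_L(n)}{n^{1/2+z}}+\sum_\gamma\frac z{z^2+\gamma^2}
=\frac r{z-\frac12}+\beta+\sum_\lambda\frac z{\lambda(\lambda+z)},
\end{equation}
where $\beta=\frac12\log q+\sum_j\frac{\Gamma_\RR'}{\Gamma_\RR}(\frac12+\kappa_j)$. The inequality $\frac{\Gamma'}{\Gamma}(y)<\log y$ for $y>0$ gives $\beta\le\frac12\log Q$.

The transform $F\mapsto z^2\int_0^\infty F(u)e^{-zu}\,du$ sends each term of \eqref{eq:exact} to the corresponding term of \eqref{eq:hadamard}. Termwise integration is justified by positivity for $Z$ and $G$, and by absolute convergence of the Dirichlet series for $S$. The two sides of \eqref{eq:exact} are thus continuous functions with the same Laplace transform for $z>\frac12$, so they are equal.
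\end{proof}

\subsection{Taking a Second Difference}
Put $h=\log4$. For $x\ge16$, define
\[ w(n)=n^{-1/2}\big(h-|\log(4n/x)|\big)_+. \]
This weight vanishes unless $x/16<n<x$. Since $h<2$, the function $e^{v/2}(h-v)$ decreases on $[0,h]$, and so $0\le w(n)\le2h/\sqrt x$.

\begin{lemma}\label{lem:window}
For $x\ge16$, we have
\[ \Big|\sum_n\Lambda(n)a_L(n)w(n)-r\sqrt x\Big|\le h\log Q+18d. \]
\end{lemma}

\begin{proof}
Let $u=\log(x/4)\ge h$, and write $\Delta F=F(u+h)-2F(u)+F(u-h)$. The operator $\Delta$ annihilates linear functions, sends $(u-\log n)_+$ to $(h-|u-\log n|)_+$, and sends $4e^{u/2}$ to $2e^{u/2}=\sqrt x$. Applying it to \eqref{eq:exact} gives
\[ \sum_n\Lambda(n)a_L(n)w(n)-r\sqrt x=\Delta G-\Delta Z. \]
As $\Delta G$ is the difference of two increments of $G$, \eqref{eq:G} gives $|\Delta G|\le4.5\,d$. For the zeros,
\[ |\Delta Z|=\Big|\sum_\gamma2\cos(\gamma u)\,\frac{1-\cos\gamma h}{\gamma^2}\Big|\le2Z(h). \]
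We bound $Z(h)$ by using \eqref{eq:exact} once more. Only $n=2$ and $n=3$ contribute to $S(h)$, so
\[ |S(h)|\le d\Big(\frac{(\log2)^2}{\sqrt2}+\frac{\log3\cdot\log(4/3)}{\sqrt3}\Big)<0.6\,d. \]
Since $4-2h<1.3$ and $r\le d$, it follows that
\[ Z(h)=r(4-2h)+\beta h+G(h)-S(h)\le\tfrac h2\log Q+6.4\,d. \]
Hence $|\Delta G|+|\Delta Z|\le h\log Q+17.3\,d$.
\end{proof}

\subsection{Discarding Prime Powers and Bad Primes}
We now pass to a linear combination of $L$-functions.

\begin{lemma}\label{lem:prime}
Let $L$ range over finitely many admissible $L$-functions satisfying GRH, and let $c_L$ be real numbers with $\sum c_Lr_L=1$. Let $N$ be a positive integer, and suppose that
\[ D\ge\sum|c_L|d_L,\qquad B\ge\max\Big\{\log N,\ \sum|c_L|\log Q_L\Big\},\qquad \sqrt x\ge hB+30D. \]
Then $\sum c_La_L(p)>0$ for some prime $p\nmid N$ with $x/16<p<x$.
\end{lemma}

\begin{proof}
Note that $D\ge1$, so $x\ge16$, and that $\sqrt x\ge\log N$. Put $a(n)=\sum c_La_L(n)$. Then $|a(n)|\le D$, and Lemma~\ref{lem:window} gives
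\begin{equation}\label{eq:lower}
\sum_n\Lambda(n)a(n)w(n)\ge\sqrt x-hB-18D\ge12D.
\end{equation}
Recall Chebyshev's elementary bound $\sum_{n\le y}\Lambda(n)\le3y/2$ for $y>0$ (see~\cite[Theorem 12]{RS} for a sharper one). The map $p^m\mapsto p^{\lfloor m/2\rfloor}$ is two-to-one on prime powers with $m\ge2$, so
\[ \sum_{\substack{p^m\le x\\ m\ge2}}\log p+\sum_{p\mid N}\log p\le2\sum_{n\le\sqrt x}\Lambda(n)+\log N\le4\sqrt x. \]
Because $w(n)\le2h/\sqrt x$, the higher prime powers and the primes dividing $N$ contribute at most $8hD<12D$ to \eqref{eq:lower}. Some prime $p\nmid N$ must therefore have $a(p)w(p)>0$.
\end{proof}

\subsection{The Final Estimate}
Take the five $L$-functions and the coefficients $c_L$ in the table of Section~\ref{sec:RS}. For $p\nmid N$, we have
\[ \sum c_La_L(p)=t_1^2t_2^2-4t_1t_2=t_1t_2(t_1t_2-4). \]
By Hasse's bound $t_1t_2\le4$, so this quantity can be positive only if $a_{E_1}(p)a_{E_2}(p)<0$. Only $\zeta$ has a pole, so $\sum c_Lr_L=1$. The table also gives
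\[ \sum|c_L|d_L=1+3+3+9+4\cdot4=32,\qquad \sum|c_L|\log Q_L\le(2+6+4\cdot2)\log N. \]
Thus Lemma~\ref{lem:prime} applies with $D=32$ and $B=16\log N$. Since $16\log4<23$ and $30\cdot32=960$, Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:interval}}\label{sec:interval}

In view of Lemma~\ref{lem:prime}, we need only a polynomial that detects $I$ and has small coefficients. Let $\phi\pm\ell$ be the endpoints of $I$, so that $0<\ell\le\pi/2$ and
\begin{equation}\label{eq:mu}
\mu\le\frac2\pi\int_I\sin\theta\,d\theta=\frac4\pi\sin\phi\sin\ell.
\end{equation}

\subsection{Choosing the Polynomial}
Put $M=\lceil2\pi/\ell\rceil\ge4$ and $\delta=2\pi/M\le\ell$. By \eqref{eq:mu}, we have $M-1<2\pi/\ell\le8/\mu$. Define
\[ s_k=M-k+\frac{\sin k\delta}{\sin\delta}\quad(0\le k<M),\qquad s_k=0\quad(k\ge M). \]
These numbers are nonnegative, since $|\sin k\delta|=|\sin(M-k)\delta|\le(M-k)\sin\delta$ for $k<M$. We use the following periodic analogue of Selberg's minorant $\sin^2(\pi y)/(\pi^2y^2(1-y^2))$:
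\[ K(\theta)=\sum_{|k|<M}s_{|k|}e^{ik\theta}=\frac{1-\cos M\theta}{1-\cos\theta}+\frac{1-\cos M\theta}{\cos\theta-\cos\delta}. \]
The first fraction is Fej\'er's kernel, with coefficients $M-|k|$. The expansion of the second is checked by multiplying through by $\cos\theta-\cos\delta$ and using $\sin(k+1)\delta+\sin(k-1)\delta=2\cos\delta\sin k\delta$.

The closed form and continuity show that $K(\theta)\le0$ whenever $\cos\theta\le\cos\delta$. For $\theta\in[0,\pi]\setminus I$ we have $\cos(\theta+\phi)\le\cos(\theta-\phi)\le\cos\delta$. Hence the function
\[ f(\theta)=\frac{K(\theta-\phi)+K(\theta+\phi)}2=\sum_{|k|<M}s_{|k|}\cos(k\phi)e^{ik\theta}=\sum_{k=0}^{M-1}b_kU_k(\cos\theta) \]
is nonpositive on $[0,\pi]\setminus I$. Here $b_k=s_k\cos k\phi-s_{k+2}\cos(k+2)\phi$.

\subsection{Bounds on the Coefficients}
Since $s_0=M$ and $M-2\le s_2\le M$, we have
\[ b_0=(s_0+s_2)\sin^2\phi+(s_0-s_2)\cos^2\phi\ge2(M-1)\sin^2\phi>0. \]
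The identity $\sum_{k=0}^{M-1}k\sin k\delta=-\frac M2\cot\frac\delta2$ and the inequality $\cos\delta\ge0$ give
\[ \sum_k(k+1)|b_k|\le s_0+2\sum_kks_k=M+\frac{M^3-M}3-\frac M{1-\cos\delta}\le\frac{M^3-M}3. \]
We combine these bounds with \eqref{eq:mu}, with $M\le2\pi/\ell+1$, and with the inequality $\sin\ell\le\ell e^{-\ell^2/6}$, which follows from the product formula for the sine. This yields
\begin{align*}
\mu^2\sum_k(k+1)\frac{|b_k|}{b_0}&\le\frac8{3\pi^2}M(M+1)\sin^2\ell
\le\frac{32}3\Big(1+\frac\ell{2\pi}\Big)\Big(1+\frac\ell\pi\Big)e^{-\ell^2/3}\\
&\le\frac{32}3e^{\ell/2-\ell^2/3}\le\frac{32}3e^{3/16}<12.9.
\end{align*}

\subsection{The Final Estimate}
For $1\le k\le8/\mu$, the parameters of $L(s,\Sym^kE)$ satisfy $2\kappa_j+1\le k+3<4\pi/\mu$. Hence $\log Q\le(k+1)\log(N_E/\mu)$, and this also holds for $k=0$. We may therefore apply Lemma~\ref{lem:prime} to the functions $L(s,\Sym^kE)$ for $0\le k<M$, with coefficients $b_k/b_0$ and with
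\[ N=N_E,\qquad D=12.9\,\mu^{-2},\qquad B=D\log(N_E/\mu). \]
Since $12.9\log4<18$ and $30\cdot12.9<400$, every $x$ in the range of Theorem~\ref{thm:interval} is allowed. We obtain a prime $p\nmid N_E$ with $x/16<p<x$ and $f(\theta_p)>0$, and so $\theta_p\in I$. \qed

\end{document}
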